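\documentclass[conference]{IEEEtran}
\usepackage{amsmath,amssymb}

\newcommand{\fq}{\mathbb{F}_q}
\newcommand{\kq}{\kappa_q}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Xa}{{\mathcal{X}_A}}
\newcommand{\Xh}{{\widehat{\mathcal{X}}_A}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\en}{\mathsf{H}}
\newcommand{\wt}{\mathsf{wt}}
\newcommand{\supp}{\mathsf{supp}}
\newcommand{\rank}{\mathsf{rank}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{On the Optimal Length of Strongly Secure\\ Index Codes: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Linear index codes are considered in the presence of an adversary who holds $t$ messages, reads $\mu$ transmissions and corrupts $\delta$ transmissions. Dau, Skachek and Chee (2011) proved that, over a large enough field, the shortest strongly secure code has length $\kq+\mu+2\delta$, where $\kq$ is the min-rank of the instance. We give a short, self-contained proof. The lower bound is a single dimension count. Among the linear combinations of $N-2\delta$ of the $N$ transmissions, take those in which the random symbols cancel. Decoding forces this space to have dimension at least $\kq$, and secrecy forces it to have codimension at least $\mu$. The same count shows that $\mu$ random symbols are necessary. The block security and complete insecurity theorems of the same authors are also derived in a few lines.
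\end{abstract}

\section{Introduction}

Index Coding with Side Information (ICSI) goes back to Birk and Kol~\cite{BK}. A server broadcasts to several clients, each of which has cached some messages and wants one more, and coding lets one transmission serve many of them. Bar-Yossef \emph{et al.}~\cite{BBJK} identified the length of the best linear code with a min-rank parameter, written $\kq$ below.

As a small example, let each of two clients hold one of $x_1,x_2$ and want the other. The single symbol $x_1+x_2$ satisfies both, so $\kq=1$. Now suppose that an adversary may read one transmission and alter one. The server can draw a random symbol $g$ and send the values of the polynomial $g+(x_1+x_2)T$ at four points. Each value alone is uniformly distributed, and the polynomial can be recovered after one error.

Dau, Skachek and Chee~\cite{DSC} began the study of security for index codes. They showed that the pattern of this example is optimal for every instance: against $\mu$ observations and $\delta$ errors, the shortest linear code over a large field has length $\kq+\mu+2\delta$. They also related the block security of a deterministic code, an extension of the weak security of~\cite{BN}, to its minimum distance and dual distance. Error correction alone is studied further in~\cite{DSC2,BC}, secrecy with shared keys in~\cite{MAG}, and the existence of weakly secure codes in~\cite{Ong}. The same overhead $\mu+2\delta$ appears in multicast network coding~\cite{NY,SK}, where every receiver wants all the messages.

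The hard half of the theorem is the lower bound, and the only earlier proof known to us is that of~\cite{DSC}. It starts from an algebraic characterization of secrecy and uses it to show that at least $\mu$ random symbols are needed. A computation with conditional mutual information then shows that a random symbol which cannot be decoded may be discarded. Such symbols are removed one at a time in an argument with three cases. Errors are handled last, through a weight criterion.

In this paper, that chain is replaced by a direct attack. If the code is too short, Gaussian elimination finds at most $\mu$ transmissions with a linear combination that is free of random symbols and involves a message unknown to the adversary. No characterization of secrecy, entropy computation, induction or case analysis is needed. The necessity of $\mu$ random symbols, a prerequisite in~\cite{DSC}, comes out as a by-product.

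The ingredients have precedents. Deleting $2\delta$ coordinates is Singleton's argument~\cite{Singleton}, and it is used for index codes in~\cite{DSC,DSC2}. Ong \emph{et al.}~\cite[Theorem~2]{Ong} observed that the decoding vectors lie in the space of combinations that cancel the random symbols. They used this to remove the randomness from weakly secure codes against an adversary who reads everything. That such a space contains light vectors is the Singleton bound for nested codes, known from the wiretap channel of type~II and from ramp secret sharing~\cite{Luo}, \cite[Section~2]{Geil}. Our contribution is to note that these two observations together give the whole lower bound. The matching construction is that of~\cite{DSC}, which rests on coset coding~\cite{OW} and polynomial secret sharing~\cite{Shamir,MS}. No result of these papers is assumed below.

Section~\ref{sec:prelim} fixes notation, and Section~\ref{sec:model} describes the model. Section~\ref{sec:block} treats block security. The main theorem is proved in Section~\ref{sec:strong}, which does not depend on Section~\ref{sec:block}. Section~\ref{sec:concl} concludes.

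\section{Preliminaries}
\label{sec:prelim}

Vectors are rows over the finite field $\fq$, and $[n]=\{1,\dots,n\}$. We write $e_j$ for the $j$th unit vector, $\supp(z)$ for the set of nonzero positions of $z$, and $\wt(z)$ for their number. The restriction of $z$ to a set $E$ is $z_E$, and $z\lhd E$ means $\supp(z)\subseteq E$. The columns of a matrix $M$ indexed by $W$ form the matrix $M[W]$.

The minimum distance of a linear code is the least weight of a nonzero codeword, taken to be $\infty$ for the zero code. The dual distance is the minimum distance of the dual code. An $[N,k]$ code is \emph{MDS} if its minimum distance is $N-k+1$, or equivalently if any $k$ columns of a generator matrix are linearly independent.

We use two facts from linear algebra.
\begin{itemize}
\item[(F1)] A linear form that vanishes on the common kernel of the linear forms $\varphi_1,\dots,\varphi_r$ is a linear combination of them.
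\item[(F2)] A $k$-dimensional subspace of $\fq^\ell$ has a basis of vectors of weight at most $\ell-k+1$.
\end{itemize}
For (F2), take the rows of a generator matrix in reduced echelon form. Each row is zero at the pivots of the other $k-1$ rows.

\section{Index Coding and the Min-Rank}
\label{sec:model}

An instance $(m,n,\X,f)$ of the ICSI problem has $n$ messages and $m\ge1$ receivers. The message vector $x\in\fq^n$ is a value of a uniformly distributed random vector $X$. Receiver $R_i$ knows $x_{\X_i}$, where $\X_i\subseteq[n]$, and requests $x_{f(i)}$, where $f(i)\notin\X_i$.

\begin{definition}
An $n\times N$ matrix $L$ is a \emph{linear index code} of length $N$ if, for each $i\in[m]$, the symbol $x_{f(i)}$ is a function of $xL$ and $x_{\X_i}$.
\end{definition}

\begin{definition}
The \emph{min-rank} of the instance is
\[
\kq=\min\bigl\{\rank\{u_i+e_{f(i)}\}_{i\in[m]}\;:\;u_i\in\fq^n,\ u_i\lhd\X_i\bigr\}.
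\]
\end{definition}

Coordinate $f(i)$ of $u_i+e_{f(i)}$ equals $1$, so $\kq\ge1$.

A linear index code of length $\kq$ exists. Choose $u_1,\dots,u_m$ attaining the minimum, and let the columns of $L^{(0)}$ be a basis of the span of the vectors $u_i+e_{f(i)}$. From $xL^{(0)}$, receiver $R_i$ computes $x(u_i+e_{f(i)})^T$ and subtracts the known value $xu_i^T$.

An adversary $A$ of \emph{strength} $t$ knows $x_\Xa$ for a set $\Xa\subsetneq[n]$ of size $t$. Thus $0\le t\le n-1$ throughout. Put $\Xh=[n]\setminus\Xa$.

\section{Block Security of Linear Index Codes}
\label{sec:block}

Here the adversary sees all of $xL$. The code is \emph{$b$-block secure} against $A$ if
\[
\en(X_B\mid XL,X_\Xa)=\en(X_B)
\]
for each $b$-subset $B$ of $\Xh$. It is \emph{weakly secure} if this holds for $b=1$, and \emph{completely insecure} if $A$ can determine $x$. Let $\C(L)\subseteq\fq^n$ be spanned by the transposed columns of $L$. Knowing $xL$ is the same as knowing $xc^T$ for all $c\in\C(L)$.

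\begin{theorem}[{\cite[Section~IV]{DSC}}]
\label{thm:block}
Let $L$ be a linear index code, and let $\C(L)$ have dimension $k$, minimum distance $d$ and dual distance $d^\perp$.
\begin{enumerate}
\item If $t\le d-2$, the code is $(d-1-t)$-block secure against every adversary of strength $t$.
\item If $\C(L)$ has a word of weight $w\ge1$, for example $w=d$, then weak security fails against some adversary of strength $w-1$.
\item If $t\le d-1$, every adversary of strength $t$ can list the message vectors consistent with its view, and there are exactly $q^{n-t-k}$ of them.
\item If $t\ge n-d^\perp+1$, the code is completely insecure against every adversary of strength $t$.
\end{enumerate}
\end{theorem}

\begin{IEEEproof}
Let $c_1,\dots,c_k$ be a basis of $\C(L)$, and let $S\subseteq[n]$ have size at most $d-1$. No nonzero codeword is supported in $S$, so $c_1,\dots,c_k$ and the $e_j$ with $j\in S$ are linearly independent. Hence the $k+|S|$ symbols $Xc_1^T,\dots,Xc_k^T$ and $X_j$, $j\in S$, are independent and uniform. Taking $S=\Xa\cup B$ gives 1), and taking $S=\Xa$ gives 3).

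For 2), let $c$ be the word of weight $w$. An adversary holding all but one of the messages indexed by $\supp(c)$ obtains the last one from $xc^T$.

For 4), two message vectors consistent with the adversary's view differ by a word of $\C(L)^\perp$ supported in $\Xh$. Its weight is at most $n-t<d^\perp$, so it is zero.
\end{IEEEproof}

In~\cite{DSC}, part 3) is written with $N$ in place of $k$, which is the case of linearly independent columns.

\section{Strongly Secure Index Codes}
\label{sec:strong}

\subsection{Randomized Codes with Error Correction}

The sender now also draws a value $g$ of a random vector $G$, uniform on $\fq^\eta$ and independent of $X$. A \emph{linear $\eta$-randomized code} of length $N$ is an $(n+\eta)\times N$ matrix $L$. The broadcast word is $y=(x\,|\,g)L$, and $Y=(X\,|\,G)L$ is the corresponding random vector.

\begin{definition}
The code $L$ is \emph{$\delta$-error-correcting} if each $R_i$ has a decoding function $\mathfrak{D}_i$, not necessarily linear, with
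\[
\mathfrak{D}_i(y+\xi,\,x_{\X_i})=x_{f(i)}
\]
for all $x$, all $g$ and all $\xi\in\fq^N$ of weight at most $\delta$. It is \emph{$\mu$-secure against $\Xa$} if
\begin{equation}
\label{eq:secure}
\en(X_\Xh\mid Y_W,X_\Xa)=\en(X_\Xh)
\end{equation}
for all $W\subseteq[N]$ with $|W|\le\mu$. It is \emph{$(\mu,t,\delta)$-strongly secure} if it is $\delta$-error-correcting and $\mu$-secure against every set $\Xa$ of size $t$.
\end{definition}

Condition~\eqref{eq:secure} says that $X_\Xh$ is independent of the pair $(Y_W,X_\Xa)$. In particular, it fails if a nonzero linear form in $x_\Xh$ can be computed from that pair.

\subsection{The Lower Bound}

The bound holds over every finite field and needs secrecy against only one adversary.

\begin{theorem}
\label{thm:lower}
Let a linear $\eta$-randomized code of length $N$ be $\delta$-error-correcting, and $\mu$-secure against a set $\Xa$ that omits the index of some requested message. Then
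\[
N\ge\kq+\mu+2\delta\qquad\text{and}\qquad\eta\ge\mu .
\]
\end{theorem}

\begin{IEEEproof}
Write the first $\ell=\max\{N-2\delta,0\}$ transmissions as $y'=xU+gV$, and put
\[
\B=\{\beta\in\fq^\ell: V\beta^T=0\},\qquad k=\dim\B .
\]
For $\beta\in\B$ the random symbols cancel: $y'\beta^T=xU\beta^T$.

\emph{Decoding forces $k\ge\kq$.}
Fix $i\in[m]$, and suppose that $(x\,|\,g)$ gives $y'=0$ and $x_{\X_i}=0$. Then $\wt(y)\le2\delta$, so some word is within distance $\delta$ of both $y$ and $0$. On that word, with zero side information, $\mathfrak{D}_i$ must return both $x_{f(i)}$ and $0$. Hence $x_{f(i)}=0$. By (F1), there are $\beta_i\in\fq^\ell$ and $u_i\lhd\X_i$ with
\[
x_{f(i)}=y'\beta_i^T-xu_i^T\quad\text{for all }(x\,|\,g).
\]
Comparing the coefficients of $g$ and of $x$ gives
\begin{equation}
\label{eq:decode}
\beta_i\in\B,\qquad U\beta_i^T=(u_i+e_{f(i)})^T .
\end{equation}
So a linear image of $\B$ contains all the vectors $u_i+e_{f(i)}$, and $k\ge\kq$. In particular $\ell\ge1$, so $\ell=N-2\delta$.

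\emph{Secrecy forces $\ell-k\ge\mu$.}
Take $i$ with $f(i)\notin\Xa$. Coordinate $f(i)$ of $U\beta^T$ is linear in $\beta$, and by~\eqref{eq:decode} it equals $1$ at $\beta_i$. It is therefore nonzero at some vector $\beta$ of the basis of $\B$ given by (F2). An adversary who reads the transmissions in $\supp(\beta)$ computes $y'\beta^T=xU\beta^T$. After subtracting the terms in $x_\Xa$, it holds a nonzero linear form in $x_\Xh$. Hence $\mu<\wt(\beta)\le\ell-k+1$.

Together these give $N-2\delta=\ell\ge\kq+\mu$. Also $\eta\ge\rank(V)=\ell-k\ge\mu$.
\end{IEEEproof}

\begin{remark}
If every message is requested, as is assumed in~\cite{DSC}, then every $\Xa\subsetneq[n]$ omits a requested index. The bound then holds whether the adversary's set is fixed in advance or ranges over all sets of size $t$.
\end{remark}

\subsection{A Construction Meeting the Bound}

\textbf{Construction A} (\cite{DSC}).
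Put $N=\kq+\mu+2\delta$, and let $L^{(0)}$ be any linear index code of length $\kq$. Let $M=\binom{P}{Q}$ generate an $[N,\kq+\mu]$ MDS code, where $Q$ has $\mu$ rows and any $\mu$ columns of $Q$ are linearly independent. With $g\in\fq^\mu$, broadcast
\[
y=(xL^{(0)}\,|\,g)M=xL^{(0)}P+gQ .
\]

Such a matrix $M$ exists when $q\ge N$. Take distinct $\alpha_1,\dots,\alpha_N\in\fq$ and use the rows $(\alpha_1^r,\dots,\alpha_N^r)$, with $0^0=1$. Put those with $0\le r<\mu$ in $Q$ and those with $\mu\le r<\mu+\kq$ in $P$. Up to the order of the rows, any $\kq+\mu$ columns of $M$ form an invertible Vandermonde matrix, and so do any $\mu$ columns of $Q$.

\begin{lemma}
\label{lem:upper}
Construction A is $(\mu,t,\delta)$-strongly secure for every $t$.
\end{lemma}

\begin{IEEEproof}
The code generated by $M$ has minimum distance $2\delta+1$. So each receiver recovers $xL^{(0)}$ in spite of $\delta$ errors, and from it the requested message.

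For secrecy it suffices to take $|W|=\mu$. Then $Q[W]$ is invertible, so $Y_W=XL^{(0)}P[W]+GQ[W]$ is uniform given any value of $X$. Hence $Y_W$, $X_\Xa$ and $X_\Xh$ are mutually independent, and~\eqref{eq:secure} holds.
\end{IEEEproof}

We arrive at the main theorem.

\begin{theorem}[{\cite[Section~V]{DSC}}]
\label{thm:main}
Let $0\le t\le n-1$ and $q\ge\kq+\mu+2\delta$. A $(\mu,t,\delta)$-strongly secure linear $\eta$-randomized index code over $\fq$ exists if and only if $\eta\ge\mu$. In that case the optimal length is
\[
\kq+\mu+2\delta ,
\]
and Construction A attains it.
\end{theorem}

\begin{IEEEproof}
Since $t\le n-1$, some set $\Xa$ of size $t$ omits $f(1)$, so Theorem~\ref{thm:lower} gives both lower bounds. Lemma~\ref{lem:upper} gives a code of the stated length with $\eta=\mu$. For $\eta>\mu$, leave the extra random symbols unused.
\end{IEEEproof}

The hypothesis in~\cite{DSC} is $q\ge\kq+\mu+2\delta+1$. One field element is saved here because $Q$ holds the lowest powers, so that $0$ may be an evaluation point.

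\section{Conclusions and Open Questions}
\label{sec:concl}

The three terms of the optimal length can all be read from the space $\B$. Error correction allows $2\delta$ transmissions to be dropped. On the remaining ones, $\B$ has dimension at least $\kq$ and codimension at least $\mu$. When a code is too short, a row of the echelon form of $\B$ tells the adversary which transmissions to read.

Over small fields the lower bound remains valid but need not be attained. The exact length there is not determined by this argument. Already for $\mu=0$, with no side information and every message requested, finding it includes the classical problem of the shortest linear code of given dimension and minimum distance $2\delta+1$~\cite{DSC2}.

\end{document}
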